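# An elementary proof of the finiteness theorem for affine Bruhat intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barkley and Gaetz proved that only finitely many isomorphism types of Bruhat intervals of a given length $k$ occur in affine Coxeter groups. We give a short proof from the lifting property and the alcove description of Bruhat order. It shows that such an interval has at most $7^{k^2}$ elements. We also give a self-contained proof of their converse theorem, and recover their result on Kazhdan–Lusztig polynomials.

## 1. Introduction

Throughout, $(W,S)$ is a Coxeter system of finite rank, with length function $\ell$, Bruhat order $\le$ and cover relation $\lessdot$. The *length* of an interval $[u,v]$ is $\ell(u,v)=\ell(v)-\ell(u)$.

**Theorem A.** *A Bruhat interval of length $k$ in an affine Coxeter group has at most $7^{k^2}$ elements. In particular, only finitely many isomorphism types of intervals of length $k$ occur in all affine Coxeter groups together.*

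**Theorem B.** *If $W$ is irreducible and neither finite nor affine, then for some $k$ it has infinitely many isomorphism types of Bruhat intervals of length $k$.*

**Theorem C.** *For irreducible $W$, the linear coefficients $[q]P_{u,v}$ of the Kazhdan–Lusztig polynomials are bounded if and only if $W$ is finite or affine.*

### Previous work

Dyer [D91] proved the finiteness theorem for finite Coxeter groups. Apart from the explicit bound, Theorems A, B and C are Theorems 1.1, 1.2 and 1.3 of Barkley and Gaetz [BG]. Their proof of the main result, Theorem A, is the only earlier one I know. It uses:

1. the theorem that reflection subgroups are Coxeter groups;
2. Dyer and Lehrer's description of the reflection subgroups of affine groups;
3. Dyer's theorem that an interval of length $k$ is isomorphic to an interval in a reflection subgroup of rank at most $k$;
4. Dyer's finiteness theorem for finite groups;
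5. Dyer's description of Bruhat covers as extreme rays of cones of roots;
6. the diamond property, and the theorem of Brenti, Caselli and Marietti that no three elements cover the same two.

Their proof of Theorem B uses the existence of a universal reflection subgroup of rank three, and Dyer's comparison of its Bruhat order with that of $W$. The existence is due to Viswanath [V] in the simply laced case and to Edgar [E] in general; see also [DHR, Prop. 6.4].

### What is new

The contribution is the simpler proofs, together with the explicit bound.

The proof of Theorem A, which is complete in Section 2, uses none of items 1–6. It keeps the plan of [D91] and [BG], which is to reduce to $k$ reflections and then bound the number of covers. The simplification is that the interval never has to be moved to another Coxeter group. It is enough to know that it lies in a coset of a subgroup generated by $k$ reflections, and this has a short inductive proof. The cover bound is then a one-dimensional observation about parallel mirrors. No division into finite, affine and reducible subgroups is needed, and Dyer's finiteness theorem becomes a corollary.

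For Theorem B we use the same intervals as [BG], but replace the results on reflection subgroups by two direct computations with roots. Theorem C follows as in [BG] and, as there, relies on the known nonnegativity of $[q]P_{u,v}$.

## 2. Proof of Theorem A

We use three textbook facts.

**(F1)** Bruhat order is graded by $\ell$, and if $x\lessdot y$ then $xy^{-1}$ is a reflection [BB, §§2.1–2.2].

**(F2)** For $s\in S$, the map $x\mapsto\min(x,xs)$ preserves Bruhat order. This is a form of the lifting property [BB, Props. 2.2.7 and 2.5.1].

**(F3)** An affine Coxeter group acts faithfully on a Euclidean space containing a finite reduced crystallographic root system $\Phi$, which need not be irreducible. Its reflections are the maps
$$t_{\alpha,n}(p)=p-(\langle\alpha,p\rangle-n)\,\alpha^\vee\qquad(\alpha\in\Phi^+,\ n\in\mathbb Z),$$
where $\alpha^\vee=2\alpha/\langle\alpha,\alpha\rangle$. Let $\mathcal A=\{p: 0<\langle\alpha,p\rangle<1\text{ for all }\alpha\in\Phi^+\}$ be the fundamental alcove. For a reflection $t$, we have $w<tw$ if and only if $\mathcal A$ and $w\mathcal A$ lie on the same side of the mirror of $t$ [H, Ch. 4 and §§5.8–5.9].

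By (F1), if every element of an interval $[u,v]$ of length $k$ covers at most $N$ elements of that interval, then counting downward from $v$ gives
$$|[u,v]|\le 1+N+\dots+N^k\le (N+1)^k. \tag{1}$$

**Lemma 1.** *In any Coxeter group, $[u,v]\subseteq Gu$ for some subgroup $G$ generated by at most $\ell(u,v)$ reflections.*

*Proof.* We induct on $\ell(v)$, the case $v=e$ being trivial. Choose $s\in S$ with $vs<v$, and write $\bar x=\min(x,xs)$. By (F2), $\bar x$ lies in $J=[\bar u,vs]$ for every $x\in[u,v]$. By induction, $J\subseteq H\bar u$ for a subgroup $H$ generated by at most $\ell(\bar u,vs)$ reflections.

Suppose $us>u$. Then $\ell(\bar u,vs)=\ell(u,v)-1$ and $[u,v]\subseteq Hu\cup Hus$. So $G=\langle H,usu^{-1}\rangle$ works.

Suppose $us<u$. Then $\ell(\bar u,vs)=\ell(u,v)$, and we take $G=H$. Let $x\in[u,v]$. If $\bar x=xs$, then $xs\in Hus$, so $x\in Hu$. If $\bar x=x$, then $us<u\le x\le vs$. Thus $u$ and $x$ both lie in $J$, and again $x\in Hu$. ∎

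**Lemma 2.** *Let $W$ be affine, $w\in W$ and $\alpha\in\Phi^+$. Then $w$ covers at most two of the elements $t_{\alpha,n}w$, $n\in\mathbb Z$.*

*Proof.* Call $\{p: j<\langle\alpha,p\rangle<j+1\}$ *strip $j$*, so that $\mathcal A$ lies in strip $0$. The group $D=\langle t_{\alpha,n}:n\in\mathbb Z\rangle$ consists of the reflections $t_{\alpha,n}$ and the translations by $n\alpha^\vee$. These act on strips by $j\mapsto 2n-1-j$ and $j\mapsto j+2n$ respectively, so $D$ permutes the strips simply transitively. Let $w_j$ be the unique element of $Dw$ that sends $\mathcal A$ into strip $j$.

The elements $w_i$ and $w_j$ differ by a reflection exactly when $i+j$ is odd. Its mirror is midway between strips $i$ and $j$, and strip $0$ is on the same side as the nearer of the two. So (F3) gives
$$w_i<w_j\iff |i|<|j|\qquad(i+j\text{ odd}).$$
Now suppose $w=w_j$ covers $t_{\alpha,n}w=w_i$. Then $|j|-|i|$ is odd and positive. If it were at least $3$, we would have $w_i<w_{|i|+1}<w_{|i|+2}<w_j$, a contradiction. Hence $i=\pm(|j|-1)$. ∎

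*Proof of Theorem A.* Let $\ell(u,v)=k$. By Lemma 1, $[u,v]\subseteq Gu$, where $G$ is generated by reflections $t_{\alpha_1,n_1},\dots,t_{\alpha_r,n_r}$ with $r\le k$. Put
$$U=\operatorname{span}(\alpha_1,\dots,\alpha_r),\qquad N=|\Phi\cap U|.$$
A vector $\beta\in U$ is determined by the $r$ numbers $\langle\beta,\alpha_i^\vee\rangle$. For $\beta\in\Phi\cup\{0\}$ these are integers between $-3$ and $3$. Hence $N+1\le 7^k$.

Every element of $G$ moves each point by a vector in $U$, because the generators do. If $x\lessdot y$ in $[u,v]$, then $xy^{-1}$ is a reflection $t_{\alpha,n}$ belonging to $G$, so $\alpha\in U$. By Lemma 2, each $y\in[u,v]$ therefore covers at most $2|\Phi^+\cap U|=N$ elements of $[u,v]$. Now (1) gives $|[u,v]|\le 7^{k^2}$. There are only finitely many posets of at most this size, up to isomorphism. ∎

### Remarks

**A better bound.** By the classification, an irreducible reduced crystallographic root system of rank $r$ has at most $4r^2$ roots. Applying this to the components of $\Phi\cap U$ gives $N\le 4k^2$. So an affine interval of length $k$ has at most $4k^2$ coatoms and at most $(4k^2+1)^k$ elements.

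**Dyer's theorem.** Finite Weyl groups are standard parabolic subgroups of affine groups, so Theorem A applies to them. The other irreducible finite Coxeter groups are $H_3$, $H_4$ and dihedral groups, and a dihedral interval of length $k\ge1$ has $2k$ elements. An interval of length $k$ in a product of groups is a product of at most $k$ nontrivial intervals. Finiteness therefore holds over all products of finite and affine groups.

**Sources.** Lemma 1 is a weak form of Dyer's result in [D91], and its induction follows the pattern of the recursion for $R$-polynomials. The span of the roots labelling an interval is studied in finite type in [CDM] and [GH]. The statement of Lemma 2 occurs in the proof of [BG, Prop. 2.2], where it is derived from item 5. Our proof is the familiar description of infinite dihedral Bruhat order, carried out on a coset. Wang [W] counts downward through covers, one parallel class at a time, to prove that twisted affine Bruhat orders are locally finite.

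## 3. Proof of Theorem B

Let $W$ be irreducible and neither finite nor affine. We use the standard geometric representation [H, §§5.3–5.7]. It has a basis $(\alpha_s)_{s\in S}$ and an invariant symmetric form with $(\alpha_r,\alpha_s)=-\cos(\pi/m_{rs})$. Each root $\beta$ has $(\beta,\beta)=1$, and its reflection is $t_\beta(p)=p-2(\beta,p)\beta$. Each $w\in W$ makes only finitely many positive roots negative. For a positive root $\beta$,
$$w<t_\beta w\iff w^{-1}\beta\text{ is positive}. \tag{2}$$
By our hypothesis the form is not positive semidefinite [H, §§6.4–6.5]. In particular, $|S|\ge3$.

The next lemma is known [E, DHR]. Our proof borrows the idea of a limit root from [HLR, DHR], but needs no results about limit roots.

**Lemma 3.** *There are positive roots $\beta_1,\beta_2,\beta_3$ with $(\beta_i,\beta_j)\le-1$ for $i\ne j$.*

*Proof.* The identity matrix minus the Gram matrix is nonnegative and irreducible, and its largest eigenvalue exceeds $1$. Its Perron–Frobenius eigenvector gives $z=\sum z_s\alpha_s$ with $z_s>0$, $\sum z_s=1$ and $(z,\alpha_s)<0$ for all $s$. Put $h(p)=-(z,p)$ and $\mu=\min_s h(\alpha_s)>0$. A root is positive exactly when $h$ is positive on it.

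If $\gamma$ is a positive root, then $\sum z_s(\alpha_s,\gamma)=-h(\gamma)$. So some $s$ has $(\alpha_s,\gamma)\le-h(\gamma)$, and then $h(s\gamma)\ge(1+2\mu)h(\gamma)$. Iterating gives positive roots $\gamma_n$ with $h(\gamma_n)\to\infty$. The vectors $\gamma_n/h(\gamma_n)$ lie in a compact simplex, so we may assume that they converge. The limit $\xi$ satisfies $h(\xi)=1$ and $(\xi,\xi)=0$.

Put $a_s=(\alpha_s,\xi)$. These numbers are not all zero, since $h(\xi)=1$. Also $(\xi,s\xi)=-2a_s^2$. We find three vectors $w_1\xi,w_2\xi,w_3\xi$ with pairwise negative products.

- If $a_ra_s>0$ for some $r\ne s$, take $\xi,\ r\xi,\ s\xi$. The only product left to check is
$$(r\xi,s\xi)=-2a_r^2-2a_s^2+4a_ra_s(\alpha_r,\alpha_s)<0.$$
- Otherwise at most two of the $a_s$ are nonzero. The Coxeter graph is connected and has at least three vertices, so there are adjacent $r,s$ with $a_r=0\ne a_s$. Take $\xi,\ s\xi,\ rs\xi$. Since $r\xi=\xi$, we have $(\xi,rs\xi)=(\xi,s\xi)<0$. Finally,
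$$(s\xi,rs\xi)=-2(\alpha_r,s\xi)^2=-8a_s^2(\alpha_r,\alpha_s)^2<0.$$

It follows that $(w_i\gamma_n,w_j\gamma_n)\to-\infty$ for $i\neq j$. For large $n$, the roots $\beta_i=w_i\gamma_n$ are positive and have the required products. ∎

Put $t_i=t_{\beta_i}$. Call a word in $t_1,t_2,t_3$ *admissible* if no two adjacent letters are equal.

**Lemma 4.** *Deleting one letter from an admissible word gives a strictly smaller element of $W$ in Bruhat order. In particular, a nonempty admissible word does not represent $e$.*

*Proof.* We first claim that if the word $xt_j$ is admissible and begins with $t_f$, then $x\beta_j$ can be written as $\sum b_l\beta_l$ with $0\le b_l\le b_f$ for all $l$. This is clear when $x$ is empty. Applying $t_i$ with $i\ne f$ changes only $b_i$, replacing it by
$$-b_i-2\sum_{l\ne i}b_l(\beta_i,\beta_l)\ \ge\ 2b_f-b_i\ \ge\ b_f.$$
The claim follows by induction. In particular, $x\beta_j$ is a positive root.

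Now let $xt_jy$ be admissible. By the claim, both $\gamma=x\beta_j$ and $(xy)^{-1}\gamma=y^{-1}\beta_j$ are positive. So (2) gives $xy<t_\gamma xy=xt_jy$. ∎

*Proof of Theorem B.* Following [BG] and [BB, Ex. 2.7.9], put $g=t_1t_2t_3$. For $0\le i\le m$, Lemma 4 gives
$$g^m\ <\ g^i\,t_2\,g^{m-i}\ <\ g^i\,t_1t_2\,g^{m-i}\ <\ g^{m+1}.$$
The $m+1$ elements $g^it_2g^{m-i}$ are distinct. Otherwise $t_2$ would commute with $g^d$ for some $d>0$, and the admissible word $t_2(t_1t_2t_3)^dt_2(t_3t_2t_1)^d$ would represent $e$.

Thus the finite intervals $[g^m,g^{m+1}]$ have unbounded size, while their lengths are at most $\ell(g)$. For some $k\le\ell(g)$, infinitely many sizes therefore occur among the intervals of length $k$. ∎

## 4. Proof of Theorem C

We recall the short derivation of a known formula [D97] from the definitions in [BB, §5.1]. Let $u\le v$ and $k=\ell(u,v)$. Let $c_{u,v}$ be the number of coatoms of $[u,v]$, and write $R_{u,v}=q^k-d_{u,v}q^{k-1}+\cdots$, with $d_{v,v}=0$. Compare coefficients of $q^{k-1}$ in
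$$q^kP_{u,v}(q^{-1})=\sum_{x\in[u,v]}R_{u,x}(q)\,P_{x,v}(q).$$
Terms with $\ell(x,v)\ge2$ have degree less than $k-1$, so
$$[q]P_{u,v}=c_{u,v}-d_{u,v}.$$
For $s\in S$ with $vs<v$, the recursion for $R$-polynomials gives
$$d_{u,v}=\begin{cases}d_{us,vs}&\text{if }us<u,\\ d_{u,vs}&\text{if }u<us\le vs,\\ d_{u,vs}+1&\text{otherwise.}\end{cases}$$
Hence $d_{u,v}\ge0$ and $d_{e,v}=|\{s\in S:s\le v\}|$. Kazhdan–Lusztig polynomials have nonnegative coefficients in every Coxeter group [EW], so
$$0\le[q]P_{u,v}\le c_{e,v}\qquad\text{and}\qquad [q]P_{e,v}\ge c_{e,v}-|S|.$$

The linear coefficients are therefore bounded if and only if the numbers $c_{e,v}$ of lower covers are bounded. These numbers are trivially bounded if $W$ is finite. If $W$ is affine, they are at most $|\Phi|$ by Lemma 2. In every other case they are unbounded, by (1) and Theorem B. ∎

## References

[BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.

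[BG] G. T. Barkley and C. Gaetz, *Bounded Bruhat intervals and affine Coxeter groups*, arXiv:2606.16894 (2026).

[CDM] F. Caselli, M. D'Adderio and M. Marietti, *Weak generalized lifting property, Bruhat intervals and Coxeter matroids*, arXiv:1904.10208.

[D91] M. Dyer, *On the "Bruhat graph" of a Coxeter system*, Compositio Math. 78 (1991), 185–191.

[D97] M. Dyer, *On coefficients of $q$ in Kazhdan–Lusztig polynomials*, in *Algebraic Groups and Lie Groups*, Cambridge University Press, 1997.

[DHR] M. Dyer, C. Hohlweg and V. Ripoll, *Imaginary cones and limit roots of infinite Coxeter groups*, Math. Z. 284 (2016), 715–780.

[E] T. Edgar, *Universal reflection subgroups and exponential growth in Coxeter groups*, Comm. Algebra 41 (2013).

[EW] B. Elias and G. Williamson, *The Hodge theory of Soergel bimodules*, Ann. of Math. 180 (2014), 1089–1136.

[GH] Y. Gao and R. Hodges, *Orbit structures and complexity in Schubert and Richardson varieties*, arXiv:2405.13774.

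[H] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[HLR] C. Hohlweg, J.-P. Labbé and V. Ripoll, *Asymptotical behaviour of roots of infinite Coxeter groups*, Canad. J. Math. 66 (2014), 323–353.

[V] S. Viswanath, *On growth types of quotients of Coxeter groups by parabolic subgroups*, arXiv:math/0601482.

[W] W. Wang, *Local finiteness of the twisted Bruhat orders on affine Weyl groups*, arXiv:1905.06580.
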